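\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rank}{rank}

\title{Finiteness of collapse configurations of point vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study configurations of $N$ planar point vortices that collapse self-similarly. First, we prove for every $N\geq 3$ that each collapse constant is realized by finitely many configurations, provided the circulations avoid an explicit finite list of quadrics. This solves the generic finiteness problem for collapse configurations, previously known for $N\leq 5$. Our main tool is an identity relating the levels of the two trees attached to a Puiseux series solution. Second, for spiral collapse we show that $N-2$ of the circulations can be prescribed, and we prove finiteness for five vortices with arbitrary circulations. Finally, we compute the generic number of complex solutions.
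\end{abstract}

\maketitle

\section{Introduction}

Point vortices with circulations $\G_1,\ldots,\G_N\in\RR\smallsetminus\{0\}$ and distinct positions $z_1,\ldots,z_N\in\CC$ move according to
\[
\dot z_i=\frac{\sqrt{-1}}{2\pi}\,v_i,\qquad\text{where}\quad v_i:=\sum_{j\neq i}\frac{\G_j}{\overline{z_i}-\overline{z_j}}.
\]
Following O'Neil~\cite{ON87}, the configurations that keep their shape fall into four classes:
\begin{enumerate}[(i)]
\item equilibria, where all $v_i$ vanish;
\item translating configurations, where the $v_i$ are equal and non-zero;
\item relative equilibria, where $v_i=\Lambda(z_i-z_0)$ for some $z_0\in\CC$ and $\Lambda\in\RR\smallsetminus\{0\}$;
\item \emph{collapse configurations}, where $v_i=\Lambda(z_i-z_0)$ for some $z_0\in\CC$ and $\Lambda\in\CC\smallsetminus\RR$.
\end{enumerate}
We count labeled configurations up to translations, rotations and dilations, and we assume $N\geq3$.

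The vortex analog of Smale's sixth problem~\cite{Sma98} concerns the finiteness of these classes. For generic circulations, O'Neil settled the first two~\cite{ON87}, and Xue recently settled the third~\cite{Xue26}. This paper treats the fourth.

A collapse configuration shrinks to the point $z_0$ in finite positive or negative time. After a dilation, the \emph{collapse constant} $\Lambda$ has modulus one. The vortices travel along straight lines if $\Lambda^2=-1$, and otherwise along logarithmic spirals whose pitch is determined by $\Lambda$. Collapse configurations typically come in curves along which $\Lambda$ varies (see Example~\ref{ex:parallelogram}), so the finiteness question is posed for a fixed $\Lambda$. For four vortices it was studied by O'Neil~\cite{ON07} and solved by Yu~\cite{Yu23}. For five, Yu and Zhu~\cite{YZ} proved finiteness outside a subvariety of codimension two in the space of circulations. We know of no earlier finiteness result for general collapse configurations when $N\geq6$.

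Our hypotheses are phrased in terms of set partitions. For $I\subseteq[N]:=\{1,\ldots,N\}$ and a partition $\pi$ of $[N]$, set
\[
\G_I:=\sum_{i\in I}\G_i,\qquad L_I:=\sum_{\substack{i,j\in I\\ i<j}}\G_i\G_j,\qquad L(\pi):=\sum_{C\in\pi}L_C,\qquad L:=L_{[N]}.
\]
Collapse can only occur if $L=0$, and we assume this throughout. We call $\pi$ \emph{proper} if it has more than one and fewer than $N$ blocks. Our first theorem is proved in Section~\ref{sec:finite}.

\begin{theorem}\label{thm:generic}
Suppose that
\begin{equation}\label{eq:G}
|L(\pi)|\neq|L(\sigma)|\quad\text{for every proper partition $\pi$ and every partition $\sigma\neq\pi$.}
\end{equation}
Then each collapse constant is realized by finitely many configurations. The set of all collapse configurations is semialgebraic of dimension at most one, and the ratio $\min_{i\neq j}|z_i-z_j|/\max_{i,j}|z_i-z_j|$ is bounded away from zero on it. Condition~\eqref{eq:G} holds on an open subset of full measure in the cone $\{L=0\}$.
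\end{theorem}

As in~\cite{AK12,HM09,ON87}, we treat $z$ and $w=\overline z$ as independent variables and examine the ends of a curve of complex solutions. At each end, the valuations of the differences $z_i-z_j$ and $w_i-w_j$ define two rooted trees. We cut them at opposite heights and show that the resulting partitions $\pi$ and $\sigma$ satisfy
\[
\Lambda\,L(\pi)+\Lambda^{-1}L(\sigma)=0.
\]
Xue's proof for relative equilibria combines logarithmic residues with B\'ezout bounds. The identity above holds at each height separately, so it involves no orders of vanishing and needs no degree bounds. For spiral collapse it forces $L(\pi)=L(\sigma)=0$. This lets us reach circulations that are far from generic.

\begin{theorem}\label{thm:special}
In each of the following cases, every collapse constant with $\Lambda^2\neq-1$ is realized by finitely many configurations:
\begin{enumerate}[(1)]
\item some pair of vortices shares a block in no proper partition $\pi$ with $L(\pi)=0$;
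\item the numbers $\G_1+\G_2,\G_3,\ldots,\G_N$ are all positive;
\item $\G_3,\ldots,\G_N$ are arbitrary with no vanishing non-empty subsum, and $(\G_1,\G_2)$ is any point of the hyperbola $L=0$ outside an explicit set of fewer than $2B_{N-1}$ points, where $B_{N-1}$ is the Bell number;
\item $N=5$ and the circulations are arbitrary.
\end{enumerate}
\end{theorem}

\noindent For instance, case (3) applies to any number of identical vortices together with two further ones. Case (4) removes the exceptional set of~\cite{YZ} for spiral collapse.

Our last result makes finiteness quantitative. For partitions $\pi,\sigma$ of $[N]$, let $\nu(\pi,\sigma)$ be the largest size of a set meeting each block of $\pi$ and each block of $\sigma$ at most once. Define
\begin{equation}\label{eq:cN}
\mu(\pi):=\prod_{C\in\pi}(-1)^{|C|-1}(|C|-1)!\,,\qquad c_N:=\sum_{\pi,\sigma}\mu(\pi)\,\mu(\sigma)\,\nu(\pi,\sigma)-\big((N-2)!\big)^2.
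\end{equation}
We have $c_3=4$ and $c_4=52$. Since $\sum_\pi|\mu(\pi)|=N!$, we also have $c_N<N\,(N!)^2$.

\begin{theorem}\label{thm:count}
In Theorems~\ref{thm:generic} and~\ref{thm:special}, the number of configurations with a given collapse constant is at most $c_N$. If the circulations lie outside a proper algebraic subset of $\{L=0\}$, then every collapse constant has exactly $c_N$ classes of complex solutions, counted with multiplicity.
\end{theorem}

\noindent Complex solutions are defined in Section~\ref{sec:complex}. Their multiplicities are defined in Section~\ref{sec:count}, where we obtain the count from a theorem of Huh~\cite{Huh13}.

We do not prove finiteness for \emph{all} circulations when $N\geq6$. It remains open whether a continuum with a fixed collapse constant can exist. For spiral collapse, Theorem~\ref{thm:special} shows that this would require, for every pair of vortices, a proper partition $\pi$ joining them with $L(\pi)=0$.

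\section{Complex collapse configurations}\label{sec:complex}

In this section we complexify the equations and reduce finiteness to a statement about Puiseux series. We write $z_{ij}:=z_i-z_j$, $w_{ij}:=w_i-w_j$ and $\langle z,w\rangle:=\sum_i\G_iz_iw_i$. We will often use the relations
\begin{equation}\label{eq:elementary}
2L_I=\G_I^2-\sum_{i\in I}\G_i^2\qquad\text{and}\qquad L-L(\pi)=\sum_{\{C,C'\}}\G_C\G_{C'},
\end{equation}
where the last sum runs over unordered pairs of distinct blocks of $\pi$. In particular, $\G_{[N]}\neq0$.

Take a collapse configuration with $z_0=0$ and $|\Lambda|=1$. Then $z$ and $w=\overline z$ satisfy
\begin{equation}\label{eq:system}
w_i=\Lambda\sum_{j\neq i}\frac{\G_j}{z_{ij}},\qquad z_i=\Lambda^{-1}\sum_{j\neq i}\frac{\G_j}{w_{ij}}\qquad(i=1,\ldots,N).
\end{equation}

\begin{definition}
A \emph{complex solution} is a point $(z,w)\in\CC^{2N}$ that satisfies~\eqref{eq:system}, with $z_{ij}w_{ij}\neq0$ for all $i\neq j$. Its \emph{class} is its orbit under $(z,w)\mapsto(sz,s^{-1}w)$, $s\in\CC^*$.
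\end{definition}

Multiplying~\eqref{eq:system} by $\G_i$, $\G_iz_i$ or $\G_iw_i$ and summing over $i$ gives
\[
\sum_i\G_iz_i=\sum_i\G_iw_i=0,\qquad\langle z,w\rangle=\Lambda L=\Lambda^{-1}L.
\]
This recovers the condition $L=0$, and shows that $\langle z,w\rangle=0$. Since $z$ determines $w$ and $\G_{[N]}\neq0$, a class is determined by the ratios $z_{kl}/z_{ij}$. Non-similar collapse configurations give distinct classes.

\begin{example}\label{ex:parallelogram}
Parallelograms with a central vortex go back to Novikov and Sedov~\cite{NS79}. Let $\G=(2,2,-1,-1,3/2)$ and $z=(a,-a,b,-b,0)$, where $\rho:=b^2/a^2$ is non-real and $|\rho|=2$. Then $v_i=\Lambda z_i$ for all $i$, with $\overline\Lambda\,|a|^2=5/2-2/(1-\rho)$. We obtain a curve of collapse configurations along which the argument of $\Lambda$ varies.
\end{example}

Let $F=\CC\{\!\{t\}\!\}$ be the field of Puiseux series, with its valuation $\val$. We write $f\equiv g$ if $\val(f-g)>0$.

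\begin{lemma}\label{lm:arc}
Suppose~\eqref{eq:system} has infinitely many classes of complex solutions, and fix $i\neq j$. Then it has a solution over $F$ with $\val(z_{ij})>\val(z_{kl})$ for some $k\neq l$.
\end{lemma}

\begin{proof}
The variety of solutions with $z_{ij}=1$ is infinite, so it contains an irreducible curve. Some $z_{kl}$ is non-constant on this curve, and hence has a pole on its smooth completion. We expand all coordinates in a local parameter at this pole.
\end{proof}

\section{Trees of differences and their levels}\label{sec:levels}

In this section we prove the identity on which all three theorems rest. We need it for a perturbed version of~\eqref{eq:system}. Fix $\Lambda\in\CC^*$ and elements $u_{ij}=u_{ji}$ and $u'_{ij}=u'_{ji}$ of $F$ with
\[
u_{ij}\equiv\Lambda\,\G_i\G_j\qquad\text{and}\qquad u'_{ij}\equiv\Lambda^{-1}\G_i\G_j.
\]
Let $(z,w)\in F^{2N}$, with all $z_{ij}w_{ij}\neq0$, satisfy
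\begin{equation}\label{eq:perturbed}
\G_iw_i=\sum_{j\neq i}\frac{u_{ij}}{z_{ij}},\qquad\G_iz_i=\sum_{j\neq i}\frac{u'_{ij}}{w_{ij}}\qquad(i=1,\ldots,N).
\end{equation}

\begin{definition}
A \emph{level} is a real number $\theta$ different from all of $\val(z_{ij})$, $\val(z_i)$, $-\val(w_{ij})$ and $-\val(w_i)$. It determines two partitions $\pi$ and $\sigma$ of $[N]$:
\[
i\sim_\pi j\iff\val(z_{ij})>\theta,\qquad\qquad i\sim_\sigma j\iff\val(w_{ij})>-\theta.
\]
A block of $\pi$ is \emph{central} if its members satisfy $\val(z_i)>\theta$. A block of $\sigma$ is \emph{central} if its members satisfy $\val(w_i)>-\theta$. All other blocks are \emph{outer}.
\end{definition}

These notions are well defined by the ultrametric inequality, and each partition has at most one central block. If $\val(z_{ij})>\val(z_{kl})$, then any level between these two numbers gives a proper partition $\pi$ with $i\sim_\pi j$.

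We start with the cluster identity, a standard tool for vortices~\cite{ON87,YZ}. A Newtonian counterpart appears in~\cite[Lemma 2]{LL26}.

\begin{lemma}\label{lm:cluster}
Let $z\in F^N$ have distinct entries and let $a_{ij}=a_{ji}\in F$ have non-negative valuation. Let $\theta$ differ from all $\val(z_{ij})$, let $C$ be a class of the relation $\val(z_{ij})>\theta$, and fix $c\in C$. Then
\[
\sum_{i\in C}(z_i-z_c)\sum_{j\neq i}\frac{a_{ij}}{z_{ij}}\equiv\sum_{\substack{i,j\in C\\ i<j}}a_{ij}.
\]
\end{lemma}

\begin{proof}
The two terms coming from a pair $\{i,j\}\subseteq C$ add up to $a_{ij}$. If $i\in C$ and $j\notin C$, then $\val(z_i-z_c)>\theta>\val(z_{ij})$.
\end{proof}

The next result couples the two trees.

\begin{proposition}\label{pr:level}
At every level we have
\begin{equation}\label{eq:level}
\Lambda\,L(\pi)+\Lambda^{-1}L(\sigma)=0.
\end{equation}
Moreover, each block $C$ of $\pi$ obeys the following two rules:
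\begin{enumerate}[(a)]
\item if $L_C\neq0$, then $C$ meets an outer block of $\sigma$;
\item the number of outer blocks $D$ of $\sigma$ with $\G_{C\cap D}\neq0$ is different from one.
\end{enumerate}
Both rules also hold with $\pi$ and $\sigma$ exchanged.
\end{proposition}

\begin{proof}
Choose a member of each block. Let $Z_C$ be the $z$-coordinate of the chosen member of $C\in\pi$, and $W_D$ the $w$-coordinate of the chosen member of $D\in\sigma$. For $i\in C\cap D$ write
\[
z_i=Z_C+\zeta_i,\qquad w_i=W_D+\eta_i,\qquad\text{so that }\ \val(\zeta_i)>\theta\ \text{ and }\ \val(\eta_i)>-\theta.
\]
Lemma~\ref{lm:cluster} and~\eqref{eq:perturbed} give
\begin{equation}\label{eq:inner}
\sum_{i\in C}\G_i\zeta_iw_i\equiv\Lambda L_C\qquad\text{and}\qquad\sum_{i\in D}\G_iz_i\eta_i\equiv\Lambda^{-1}L_D.
\end{equation}
If $C$ meets no outer block of $\sigma$, every term of the first sum has positive valuation. This proves (a).

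Next, we sum the first equation of~\eqref{eq:perturbed} over $i\in C$. Pairs inside $C$ cancel, and each remaining term has valuation greater than $-\theta$. The same holds for the terms $\G_i\eta_i$. We argue likewise for a block $D$. In terms of the matrix $A:=(\G_{C\cap D})_{C\in\pi,D\in\sigma}$, we obtain
\begin{equation}\label{eq:kernel}
\val\big((AW)_C\big)>-\theta\quad\text{for all }C,\qquad\val\big((Z^{T}A)_D\big)>\theta\quad\text{for all }D.
\end{equation}
Now $\val(W_D)<-\theta$ if $D$ is outer, and $\val(W_D)>-\theta$ if $D$ is central. This proves (b).

The entries of $A$ are real constants, so there is a real matrix $G$ with $AGA=A$. By~\eqref{eq:kernel},
\[
Z^TAW=(Z^TA)\,G\,(AW)\equiv0.
\]
Combining this with~\eqref{eq:inner} and $\langle\zeta,\eta\rangle\equiv0$ yields
\[
\langle z,w\rangle=Z^TAW+\langle\zeta,w\rangle+\langle z,\eta\rangle-\langle\zeta,\eta\rangle\equiv\Lambda L(\pi)+\Lambda^{-1}L(\sigma).
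\]
On the other hand, \eqref{eq:perturbed} gives $\langle z,w\rangle=\sum_{i<j}u_{ij}\equiv\Lambda L=0$. A complex number of positive valuation is zero, so~\eqref{eq:level} follows.
\end{proof}

\section{The Finiteness Theorems}\label{sec:finite}

This section contains the proofs of Theorems~\ref{thm:generic} and~\ref{thm:special}. In each case we show more, namely that there are finitely many classes of complex solutions.

\subsection{Generic circulations}
Under~\eqref{eq:G}, both trees are stars.

\begin{lemma}\label{lm:star}
Assume~\eqref{eq:G} and $|\Lambda|=1$. For any solution of~\eqref{eq:perturbed}, all $z_{ij}$ have the same valuation, and so do all $w_{ij}$.
\end{lemma}

\begin{proof}
Comparing with the partition into singletons, we see from~\eqref{eq:G} that $L(\pi)\neq0$ for every proper $\pi$. Let $C\subset[N]$ with $2\leq|C|<N$. The partition into $C$ and singletons shows that $L_C\neq0$. The partition into $C$ and its complement shows that $\G_C\neq0$, by~\eqref{eq:elementary}.

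Suppose the valuations of the $z_{ij}$ are not all equal, and choose a level where $\pi$ is proper. By~\eqref{eq:level} we have $|L(\pi)|=|L(\sigma)|$, so $\sigma=\pi$. Let $C$ be a block with $|C|\geq2$. Rule (a) says that $C$ is outer as a block of $\sigma$. It meets no other block of $\sigma$ and $\G_C\neq0$, contradicting rule (b). The argument for $w$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Finiteness follows from Lemmas~\ref{lm:arc} and~\ref{lm:star}. The map sending a collapse configuration to its constant is then a semialgebraic map to the circle with finite fibers. This gives the dimension bound.

Suppose the ratio in the statement is not bounded away from zero. By semialgebraic choice, there is a semialgebraic family $(z(t),\Lambda(t))$, $t>0$, of collapse configurations with $z_0=0$, $|\Lambda(t)|=1$ and ratio less than $t$. Near $t=0$ its coordinates are Puiseux series. The pair $(z(t),\overline{z(t)})$ solves~\eqref{eq:perturbed} for $u_{ij}=\Lambda(t)\G_i\G_j$ and $u'_{ij}=\Lambda(t)^{-1}\G_i\G_j$, with $\Lambda=\Lambda(0)$ of modulus one. The valuations of the $z_{ij}(t)$ are not all equal, contradicting Lemma~\ref{lm:star}.

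It remains to see that~\eqref{eq:G} is generic. The quadratic form $L$ is indefinite of rank $N\geq3$. Hence it is irreducible, and a polynomial not divisible by $L$ vanishes only on a closed null subset of the real cone. Let $\pi$ be proper and suppose that $L(\pi)\pm L(\sigma)=cL$ as polynomials in $\G$. We compare the coefficients of the monomials $\G_i\G_j$. For the minus sign, properness forces $c=0$, so $\sigma=\pi$. For the plus sign it forces $c=1$, so each pair is joined by exactly one of the two partitions. This is impossible: if $i\neq j$ lie in a block of $\pi$ that omits $k$, then $i\sim_\sigma k\sim_\sigma j$.
\end{proof}

\subsection{Prescribed circulations}
For the rest of this section, $\Lambda$ is a collapse constant with $\Lambda^2\neq-1$. Then $\Lambda$ and $\Lambda^{-1}$ are linearly independent over $\RR$, and~\eqref{eq:level} becomes
\begin{equation}\label{eq:null}
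L(\pi)=L(\sigma)=0\qquad\text{at every level.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:special}, cases (1)--(3)]
Suppose there are infinitely many classes. By Lemma~\ref{lm:arc} and~\eqref{eq:null}, every pair shares a block in some proper partition with $L(\pi)=0$. This proves (1).

We apply (1) to the pair $\{1,2\}$. Let $\pi$ be proper, with a block $C\supseteq\{1,2\}$. In case (2) all block sums are positive, so $L(\pi)<0$ by~\eqref{eq:elementary}. In case (3), the same formula turns $L(\pi)=0$ into
\begin{equation}\label{eq:exceptional}
\G_1+\G_2=-\G_{C\smallsetminus\{1,2\}}-\frac{1}{\G_{[N]\smallsetminus C}}\sum_{\{C',C''\}}\G_{C'}\G_{C''},
\end{equation}
where the sum runs over unordered pairs of distinct blocks other than $C$. The right-hand side depends only on $\G_3,\ldots,\G_N$. Once $\G_1+\G_2$ is known, the equation $L=0$ determines $\G_1\G_2$. Thus each of the $B_{N-1}-1$ choices of $\pi$ excludes at most two points of the hyperbola.
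\end{proof}

\subsection{Five vortices}
When $N=5$, the two rules leave only one kind of proper partition. Note that by rule (b), a singleton of either partition lies in the central block of the other.

\begin{lemma}\label{lm:five}
Let $N=5$. If $\pi$ is proper at some level, then it consists of two singletons and a triple $T$ with $L_T=0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:null}, neither $\pi$ nor $\sigma$ has block sizes $(2,1,1,1)$. Sizes $(4,1)$ are also impossible, since by~\eqref{eq:elementary} the large block $C$ would satisfy both $L_C=0$ and $\G_C=0$. Furthermore, $\sigma$ does not consist of singletons, for then $\pi$ would have one block. It remains to exclude two shapes for $\pi$.

\smallskip
\noindent\textbf{Case 1: sizes $(3,2)$.} By~\eqref{eq:elementary}, one block $C$ has $\G_C=0$. The other block $C'$ has $\G_{C'}=\G_{[5]}\neq0$. The relation $\sum_i\G_iz_i=0$ then shows that $C'$ is central, so $C$ is outer. We also have $L_C<0$ and $L_{C'}=-L_C\neq0$.

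As $C$ is the only outer block of $\pi$, rule (b) gives $\G_{C\cap D}=0$ for every $D\in\sigma$. Since $|C|\leq3$ and no circulation vanishes, $C$ lies in a single block $D$. This block is outer by rule (a). We go through the possible shapes of $\sigma$.
\begin{itemize}
\item If $\sigma$ has one block, then $\sum_i\G_iw_i=0$ makes it central, a contradiction.
\item If $\sigma$ has sizes $(3,2)$, then as above its outer block has $\G_D=0$ and its other block is central. Hence $D=C$, and $C'$ violates rule (a).
\item If $\sigma$ has sizes $(3,1,1)$, then $D$ is the triple and $L(\sigma)=L_D=L_C<0$, contradicting~\eqref{eq:null}.
\item If $\sigma$ has sizes $(2,2,1)$, then $D=C$. The other pair lies in the central block $C'$ and violates rule (a).
\end{itemize}

\smallskip
\noindent\textbf{Case 2: sizes $(2,2,1)$.} Say $\pi=12|34|5$, so $\G_1\G_2=-\G_3\G_4$. If one of $\G_1+\G_2$ and $\G_3+\G_4$ vanished, then by~\eqref{eq:elementary} so would the other, giving $L(\pi)<0$. So neither vanishes. By rules (a) and (b), the two members of each pair lie in different outer blocks of $\sigma$, while $5$ lies in the central block. Thus all blocks of $\sigma$ have size at most two, and after relabeling $\sigma=13|24|5$.

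By~\eqref{eq:kernel}, both $\G_1W_{\{1,3\}}+\G_2W_{\{2,4\}}$ and $\G_3W_{\{1,3\}}+\G_4W_{\{2,4\}}$ have valuation greater than $-\theta$. Since $\{1,3\}$ is outer, this forces $\G_1\G_4=\G_2\G_3$. Multiplying the two relations gives $\G_1^2=-\G_3^2$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}, case (4)]
Suppose there are infinitely many classes. By Lemmas~\ref{lm:arc} and~\ref{lm:five}, every pair lies in a triple $T$ with $\sum_{i\in T}1/\G_i=0$. In such a triple, one circulation has the opposite sign to the other two, and strictly smaller absolute value than both.

We may assume that $|\G_1|$ is minimal and that $\G_1<0$. A triple containing $1$ and a second negative circulation would contain a still smaller one. Therefore $\G_2,\ldots,\G_5$ are positive, and $1/\G_i+1/\G_j=-1/\G_1$ for all $2\leq i<j\leq5$. It follows that $\G_2=\cdots=\G_5=-2\G_1$. But then $L=16\,\G_1^2\neq0$.
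\end{proof}

\section{The number of collapse configurations}\label{sec:count}

In this section we prove Theorem~\ref{thm:count} by viewing solutions as zeros of a logarithmic one-form. We temporarily allow complex circulations on the irreducible quadric $\{L=0\}$, with all $\G_i\neq0$ and $\G_{[N]}\neq0$. The word \emph{generic} refers to a dense Zariski open subset of this quadric.

The form $\langle\,,\rangle$ is non-degenerate on $V:=\{z\in\CC^N:\sum_i\G_iz_i=0\}$. Let $M\subset\PP(V)$ be the complement of the hyperplanes $z_i=z_j$. It is isomorphic to $M_{0,N+1}$, so $\chi(M)=(-1)^N(N-2)!$. The hypersurface
\[
Q:=\{([z],[w])\in M\times M:\langle z,w\rangle=0\}
\]
is smooth and irreducible of dimension $2N-5$. The functions $z_{ij}/z_{12}$ and $w_{ij}/w_{12}$ embed it as a closed subvariety of a torus. For exponents with $\sum_{i<j}u_{ij}=\sum_{i<j}u'_{ij}=0$, we consider on $Q$ the one-form
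\[
\alpha_{u,u'}:=\sum_{i<j}u_{ij}\,d\log z_{ij}+\sum_{i<j}u'_{ij}\,d\log w_{ij}.
\]
By Lagrange multipliers, $([z],[w])\in Q$ is a zero of this form if and only if there is a scalar $\kappa$ with
\begin{equation}\label{eq:lagrange}
\sum_{j\neq i}\frac{u_{ij}}{z_{ij}}=\kappa\,\G_iw_i,\qquad\sum_{j\neq i}\frac{u'_{ij}}{w_{ij}}=\kappa\,\G_iz_i\qquad(i=1,\ldots,N).
\end{equation}
Here the multipliers of the equations defining $V$ vanish, as we see by summing over $i$. If $\kappa\neq0$, rescaling $w$ makes $\kappa=1$.

Let $\alpha$ be the form with $u_{ij}=\Lambda\G_i\G_j$ and $u'_{ij}=\Lambda^{-1}\G_i\G_j$. Its zeros with $\kappa\neq0$ are exactly the classes of complex solutions of~\eqref{eq:system}. We define the \emph{multiplicity} of an isolated class as the multiplicity of this zero. The zeros with $\kappa=0$ are the pairs of orthogonal \emph{equilibria}, that is, of vectors in $V$ with distinct entries satisfying $\sum_{j\neq i}\G_j/z_{ij}=0$ for all $i$.

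We use the following result.

\begin{theorem}[Huh~{\cite[Theorem 1]{Huh13}}]\label{thm:huh}
Let $U\subset(\CC^*)^m$ be a smooth irreducible closed subvariety of dimension $r$. For $a$ in a dense Zariski open subset of $\CC^m$, the form $\sum_ka_k\,d\log x_k$ has exactly $(-1)^r\chi(U)$ zeros on $U$, and all of them are simple.
\end{theorem}

The next two lemmas compute the Euler characteristic and dispose of the zeros with $\kappa=0$.

\begin{lemma}\label{lm:euler}
For generic circulations, $-\chi(Q)=c_N$.
\end{lemma}

\begin{proof}
Let $V_\pi\subseteq V$ consist of the vectors that are constant on the blocks of $\pi$. By M\"obius inversion on the partition lattice, the indicator function of $M$ equals $\sum_\pi\mu(\pi)\mathbf 1_{\PP(V_\pi)}$.

Let $r$ be the rank of $\langle\,,\rangle$ on $V_\pi\times V_\sigma$. The locus $\langle z,w\rangle\neq0$ in $\PP(V_\pi)\times\PP(V_\sigma)$ fibers in affine spaces over the complement of a linear subspace of codimension $r$ in $\PP(V_\pi)$. Its Euler characteristic is therefore $r$. Splitting off the constant vectors shows that $r=\rank(\G_{C\cap D})-1$. Since $\sum_\pi\mu(\pi)=0$, we get
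\[
\chi(M)^2-\chi(Q)=\sum_{\pi,\sigma}\mu(\pi)\mu(\sigma)\rank(\G_{C\cap D})_{C\in\pi,D\in\sigma}.
\]

The entries $\G_{C\cap D}$ with $C\cap D\neq\emptyset$ are linearly independent forms in $\G$. So the largest minor that is a non-zero polynomial has size $\nu(\pi,\sigma)$. We claim such a minor is not divisible by $L$. It has degree at most one in each $\G_i$, and $L$ involves every variable, so the quotient would be a constant. The minor would then be $\G_{I_1}\G_{I_2}-\G_{I_3}\G_{I_4}$ for disjoint, possibly empty, sets $I_1,\ldots,I_4$. For $N\geq3$ such a form omits some monomial $\G_i\G_j$, which proves the claim. Hence the generic rank on the quadric is $\nu(\pi,\sigma)$.
\end{proof}

\begin{lemma}\label{lm:orth}
For generic circulations, any two equilibria $z,z'$, not necessarily distinct, satisfy $\langle z,z'\rangle\neq0$.
\end{lemma}

\begin{proof}
On $V$ we have $\G_{[N]}\langle z,z'\rangle=\sum_{i<j}\G_i\G_jz_{ij}z'_{ij}$. We work with this translation invariant expression and use induction on $N$. For $N=3$, every equilibrium has $(z_{23},z_{31},z_{12})$ proportional to $(\G_1^{-1},\G_2^{-1},\G_3^{-1})$. Up to a non-zero factor, the expression equals $\G_1\G_2\G_3\sum_k\G_k^{-3}=3$.

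Let $N\geq4$. The set of circulations where the statement fails is constructible. Suppose it is dense. Fix a generic point $\gamma$ of the quadric for $N-1$ vortices. Approaching $(\gamma,0)$ along a curve, we find $\G\in F^N$ with $\G\equiv(\gamma,0)$, and two orthogonal equilibria $z,z'$ over $F$. Scale $z$ so that $\min_{i<j<N}\val(z_{ij})=0$. We claim that all $z_{ij}$ have valuation zero.

If $\val(z_{N1})<0$, multiplying the $N$-th equation by $z_{N1}$ gives $\sum_j\gamma_j=0$, contrary to genericity. So all valuations are non-negative. Now take a small $\theta>0$. If a class $C$ contained two indices less than $N$, Lemma~\ref{lm:cluster} would show that $L_{C\smallsetminus\{N\}}$ vanishes at $\gamma$. This again contradicts genericity, because $C\smallsetminus\{N\}$ is a proper subset of $[N-1]$. Finally, if $\val(z_{Nj})>0$ for some $j$, then $\G_j/z_{Nj}$ is the only term of negative valuation in the $N$-th equation, which is impossible. The claim follows, and it also holds for $z'$.

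The constant terms of the differences among the first $N-1$ entries now define two orthogonal equilibria for $\gamma$. This contradicts the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
In the cases covered by Section~\ref{sec:finite} there are finitely many classes. The condition $\kappa\neq0$ is open on the zero locus of $\alpha$, so each class is an isolated zero. The varieties $Q$ form a smooth family over the space of circulations, and an isolated zero of a one-form persists under small perturbations. We perturb $\G$ to a generic point of the quadric, and then perturb the exponents to generic ones. By Theorem~\ref{thm:huh} and Lemma~\ref{lm:euler}, the resulting form has $c_N$ zeros. This proves the upper bound.

Now let $\G$ be real, satisfy~\eqref{eq:G}, and be generic in the sense of Lemmas~\ref{lm:euler} and~\ref{lm:orth}. None of these conditions involves $\Lambda$. All zeros of $\alpha$ have $\kappa\neq0$, and there are finitely many. We keep $\G$ fixed and move the exponents along a general line, with a parameter $t$ that vanishes at $\alpha$. For small $t\neq0$ there are $c_N$ simple zeros, given by solutions of~\eqref{eq:lagrange} over $F$.

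For each of them, all $z_{ij}$ have the same valuation, and so do all $w_{ij}$. If $\kappa\neq0$, this is Lemma~\ref{lm:star}. If $\kappa=0$, it follows from Lemma~\ref{lm:cluster}, since $L_C\neq0$ for $2\leq|C|<N$. Hence all $c_N$ zeros converge in $Q$ as $t\to0$. A zero of $\alpha$ of multiplicity $m$ is the limit of exactly $m$ of them, so the multiplicities add up to $c_N$.
\end{proof}

\begin{example}
Since $\sum_\pi\mu(\pi)=0$, we may replace $\nu$ by $\nu-1$ in~\eqref{eq:cN}. The one-block partition then drops out. For $N=3$ we get $c_3=2-6+9-1=4$.

For $N=4$, the partitions with four, three and two blocks have total weight $\mu$ equal to $1$, $-6$ and $11$. The number $\nu(\pi,\sigma)$ is the smaller of the two numbers of blocks, except for the six ordered pairs of the form $(12|3|4,\,1|2|34)$, where it equals two. Therefore
\[
c_4=3-24+22+(72-6)-132+121-4=52.
\]
\end{example}

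\end{document}
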